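\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathcal Z}
\newcommand{\N}{\mathbb N}

\title[Variance and tracial boundaries]{A variance estimate for finite-dimensional tracial boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a simple separable unital nuclear nonelementary $C^*$-algebra whose extremal traces form a nonempty compact space of finite covering dimension. We give a short proof that every matrix algebra has a uniformly tracially large order zero map into the central sequence algebra of $A$, so that $A$ is $\Z$-stable if it has strict comparison. The dimension is used in a single inequality, which bounds the variance of a central sequence from below.
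\end{abstract}

\maketitle

\section{Introduction}

\noindent
Approximately central matrix algebras are the usual source of tensor product decompositions of operator algebras. For a simple separable unital nuclear nonelementary $C^*$-algebra $A$, Connes' theorem \cite{C} supplies them in the $2$-norm of any one extremal trace. Matui and Sato \cite{MS} showed that if they can be found for all traces at once, then strict comparison forces $A$ to absorb the Jiang--Su algebra $\Z$, as the Toms--Winter conjecture predicts. They found such matrix algebras when there are finitely many extremal traces. Kirchberg and R\o rdam \cite{KR}, Sato \cite{S}, and Toms, White and Winter \cite{TWW} independently did so when the extreme boundary $K$ of the trace simplex is compact and finite dimensional. Here we give a simpler proof of that theorem, in the form stated in \cite[Theorem 4.6 and Corollary 4.7]{TWW}.

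The Toms--Winter conjecture has recently been settled in \cite{EHSSTW,Th} and in \cite{OAI}. Those arguments start from comparison or real rank zero hypotheses, neither of which is assumed in the theorem on matrix algebras. Nor can the condition on traces simply be deleted from that theorem, by Toms' example without uniform property $\Gamma$ \cite{To}.

The proofs in \cite{KR,S,TWW} turn the bound $\dim K\leq m$ into $m+1$ order zero maps, which must then be combined. In \cite{TWW} this is done by cutting the maps down to be orthogonal and recovering the lost trace through a geometric series argument. Sato makes their ranges commute by an induction over the dimensions of closed subsets of $K$, and then finds a matrix algebra in an iterated dimension drop algebra. Commuting order zero maps are also used in \cite{KR}. Ozawa \cite{O} recast these results in terms of $W^*$-bundles, and Evington and Schafhauser \cite{ES} adapted the method of \cite{TWW} to property $\Gamma$.

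We patch single positive elements instead, and make no attempt to have them commute or be orthogonal. Near each point of $K$ there is an approximately central approximate projection $q_l$ of trace $\lambda$. Average these over a partition of unity in which at most $m+1$ functions are nonzero at any point, to get $b=\sum_l f_lq_l$. However the $q_l$ are positioned, the cross terms $\tau(q_lq_{l'})$ are nonnegative. So, up to small errors,
\[
\tau(b)=\lambda,\qquad \tau(b^2)\geq\lambda\sum_l f_l(\tau)^2\geq\frac{\lambda}{m+1}.
\]
When $\lambda=1/(2m+2)$, the element $x=b-\lambda$ therefore has mean zero and variance at least $\lambda^2$ in every extremal trace. Given an approximately central positive contraction $e$, choose a much more central $x$ and substitute
\[
e\longmapsto e+e(1-e)x.
\]
This leaves $\tau(e)$ unchanged, and lowers $t=\tau(e-e^2)$ by at least $\lambda^2t^2$. Repetition gives approximately central projections with any prescribed continuous trace, and cutting by these joins the local matrix units together. The argument needs no coloured covers, induction on dimension, orthogonalisation lemma or dimension drop algebras. Order zero maps appear only when the finished matrix units are lifted, and nuclearity is used in the construction only through Connes' theorem.

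To our knowledge the variance estimate, and the resulting route to the theorem, are new. The surrounding ideas have precedents. For a single II$_1$ factor, the passage from nontrivial central sequences to approximately central projections is due to Dixmier \cite{D}. Central elements whose moments are controlled uniformly over the traces are converted into projections in \cite{OAI} and \cite{G} by means of Gaussian limits. Our substitution replaces such limits by a familiar bounded martingale of Wright--Fisher type. Patching along approximately central projections goes back to \cite[Theorem 15]{O} and is developed in \cite{CETWW,CETW}. The preparatory Lemmas \ref{L:Lift}, \ref{L:Local} and \ref{L:Average}--\ref{L:Freeze} are known, and we include their short proofs.

Section \ref{Sect2} reduces the problem to one about approximate matrix units in trace norm. Section \ref{Sect3} draws the consequences of compactness of $K$ and ends with the variance estimate (Lemma \ref{L:Key}). In Section \ref{Sect4} we construct the projections and prove the main result (Theorem \ref{T:Main}).

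\section{Tracially central matrix units}\label{Sect2}

\noindent
Throughout, $A$ is a separable unital $C^*$-algebra whose tracial state space $T(A)$ is nonempty, and $K=\partial_eT(A)$ carries the weak$^*$-topology. Fix finite sets of contractions $\F_1\subset\F_2\subset\cdots$ whose union is dense in the unit ball of $A$. Put
\[
\|a\|_{2,\tau}=\tau(a^*a)^{1/2},\qquad
\|a\|_2=\sup_{\tau\in T(A)}\|a\|_{2,\tau}=\sup_{\tau\in K}\|a\|_{2,\tau},
\]
the two suprema being equal by the Krein--Milman theorem. The bounded sequences with $\|x_n\|_2\to0$ form a closed ideal $J$ in $\ell^\infty(A)$, and we set
\[
A_\infty=\ell^\infty(A)/c_0(A),\qquad A^\infty=\ell^\infty(A)/J.
\]
The commutants of the constant sequences are written $A_\infty\cap A'$ and $A^\infty\cap A'$. A bounded sequence $(x_n)$ is \emph{tracially central} if it represents an element of $A^\infty\cap A'$, that is, if $\|[x_n,a]\|_2\to0$ for all $a\in A$. It is enough to test this on $\bigcup_r\F_r$.

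A completely positive contractive (cpc) map has \emph{order zero} if it sends orthogonal positive elements to orthogonal elements.

\begin{definition}[\cite{TWW}]
A cpc order zero map $\Phi:M_k\to A_\infty$, with $\Phi(1_k)$ represented by $(b_n)$, is called \emph{uniformly tracially large} when $\lim_{n\to\omega}\tau_n(b_n)=1$ for every sequence $(\tau_n)$ in $T(A)$ and every free ultrafilter $\omega$ on $\N$.
\end{definition}

To find such maps it suffices to work in $A^\infty$. The surjectivity on which this rests is due to Kirchberg and R\o rdam \cite{KR}. We write $E_{ij}$ for the standard matrix units of $M_k$.

\begin{lemma}\label{L:Lift}
Every unital $^*$-homomorphism $\pi:M_k\to A^\infty\cap A'$ lifts to a uniformly tracially large cpc order zero map $\Phi:M_k\to A_\infty\cap A'$. If positive contractions $(c_n)$ represent $\Phi(E_{11})$, then
\begin{equation}\label{E:Moments}
\lim_{n\to\infty}\max_{\tau\in T(A)}|\tau(c_n^j)-1/k|=0,\qquad j\geq1.
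\end{equation}
\end{lemma}

\begin{proof}
We first show that $A_\infty\cap A'\to A^\infty\cap A'$ is onto. Let $x=(x_n)$ be tracially central, and let $(h_\alpha)$ be an approximate unit of $J$ which is quasicentral in $\ell^\infty(A)$ \cite[Theorem 3.12.14]{P}. For $a\in A$ we have $[x,a]\in J$, so
\[
[(1-h_\alpha)x,a]=(1-h_\alpha)[x,a]-[h_\alpha,a]x\longrightarrow0
\]
in norm. Hence for each $r$ there is $y^{(r)}\in x+J$ with $\|y^{(r)}\|\leq\|x\|$ and $\|[y^{(r)},a]\|<1/r$ for $a\in\F_r$. Choose $N_1<N_2<\cdots$ with $\|y^{(r)}_n-x_n\|_2<1/r$ for $n\geq N_r$. Put $y_n=y_n^{(r)}$ for $N_r\leq n<N_{r+1}$, and $y_n=0$ for $n<N_1$. Then $(y_n)$ lies in $x+J$ and represents an element of $A_\infty\cap A'$.

The cone $C_0((0,1],M_k)$ is projective \cite{L}, so $g\mapsto\pi(g(1))$ lifts to a $^*$-homomorphism $\rho$ from the cone into $A_\infty\cap A'$. Then $\Phi(y)=\rho(\mathrm{id}_{(0,1]}\otimes y)$ is a cpc order zero lift of $\pi$. As $\pi$ is unital, any representative $(b_n)$ of $\Phi(1_k)$ has $\|1-b_n\|_2\to0$, so $\Phi$ is uniformly tracially large. Finally, the class of $(c_n^j-1/k)_n$ in $A^\infty$ is $\pi(E_{11})-1/k=\frac1k\sum_i[\pi(E_{1i}),\pi(E_{i1})]$. Traces vanish on commutators, which gives \eqref{E:Moments}.
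\end{proof}

As in \cite{S,TWW}, the application to $\Z$-stability uses the following result, which we need only for Corollary \ref{C:Main}. It is what the proof of \cite[Theorem 1.1]{MS} establishes: finiteness of $K$ is assumed there only in order to obtain maps satisfying \eqref{E:Moments}, in \cite[Lemma 3.3]{MS}.

\begin{theorem}[Matui--Sato]\label{T:MS}
Suppose that $A$ is simple, nuclear and nonelementary, and has strict comparison. If for every $k\geq2$ there is a cpc order zero map $\Phi:M_k\to A_\infty\cap A'$ satisfying \eqref{E:Moments}, then $A\cong A\otimes\Z$.
\end{theorem}

Our task is thus to construct approximate matrix units, and we measure their quality by a function on $K$. Fix $k\geq2$ and a finite set $\F\subset A$. For a family $v=(v_{ij})_{i,j=1}^k$ of contractions in $A$, let $Q(v)$ run through the finitely many expressions
\[
v_{ij}v_{i'j'}-\delta_{ji'}v_{ij'},\qquad v_{ij}^*-v_{ji},\qquad
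1-\sum_iv_{ii},\qquad [v_{ij},a]\quad(a\in\F).
\]
The \emph{defect} of $v$ relative to $\F$ is the continuous function
\[
d_v(\tau)=\sum_Q\tau\big(Q(v)^*Q(v)\big),\qquad\tau\in K.
\]

\begin{lemma}\label{L:Local}
Suppose that $A$ is simple, nuclear and nonelementary. Let $\tau\in K$, $k\geq2$ and $\eps>0$, and let $\F\subset A$ be finite.
\begin{enumerate}[\upshape(i)]
\item There is a family of contractions $v=(v_{ij})_{i,j=1}^k$ with $d_v(\tau)<\eps$.
\item There is a positive contraction $q\in A$ with
\begin{equation}\label{E:Local}
\tfrac1k-\eps<\tau(q^2)\leq\tau(q)<\tfrac1k+\eps,\qquad
\|[q,a]\|_{2,\tau}<\eps\quad(a\in\F).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The GNS representation $\pi_\tau$ is faithful, so $\pi_\tau(A)''$ is an infinite dimensional finite injective factor with separable predual. By \cite{C} it is the hyperfinite II$_1$ factor, which is the tracial infinite tensor product of copies of $M_k$. The matrix units of a sufficiently late tensor factor commute with $\pi_\tau(\F)$ as closely as we wish in $\|\cdot\|_{2,\tau}$. By Kaplansky's density theorem we can approximate them in $\|\cdot\|_{2,\tau}$ by contractions $v_{ij}\in A$, with $q=v_{11}$ positive. Both claims follow, since the algebraic operations are $\|\cdot\|_{2,\tau}$-continuous on bounded sets.
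\end{proof}

\section{Central sequences over a compact extreme boundary}\label{Sect3}

\noindent
Compactness of $K$ has two consequences for us. Tracially central sequences are asymptotically independent of fixed elements (\cite[Lemma 4.2]{S}, \cite[Proposition 3.1]{CETW}), and an element which varies continuously with the trace can be replaced by a fixed one (a form of \cite[Theorem 3]{O}). We derive both from a uniform version of Dixmier averaging. This also follows from \cite{O}, but Dini's theorem gives it directly.

\begin{lemma}\label{L:Average}
Suppose that $K$ is compact. For $a\in A$ and $\eps>0$ there is a convex combination $b$ of unitary conjugates of $a$ such that $\|b-\tau(a)1\|_{2,\tau}<\eps$ for all $\tau\in K$.
\end{lemma}

\begin{proof}
Take a dense sequence $(u_j)_{j\geq1}$ in the unitary group of $A$, and define $P:A\to A$ by
\[
P(y)=\sum_{j=1}^\infty2^{-j-2}\big(2y+u_jyu_j^*+u_j^*yu_j\big).
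\]
Fix $\tau\in K$, let $N=\pi_\tau(A)''$, and let $U_j$ be the unitary on $L^2(N,\tau)$ induced by conjugation by $u_j$. On this Hilbert space,
\[
P=\sum_j2^{-j-2}|1+U_j|^2,\qquad 1-P=\sum_j2^{-j-2}|1-U_j|^2.
\]
Thus $0\leq P\leq1$, and $P^n$ converges strongly to the projection onto the vectors fixed by all the $U_j$. The limit of $P^n(a)$ lies in $N$, because $\|P^n(a)\|\leq\|a\|$, and it commutes with every $\pi_\tau(u_j)$. Since $N$ is a factor and $P$ preserves $\tau$, the limit is $\tau(a)1$.

The continuous functions
\[
\tau\longmapsto\|P^n(a)-\tau(a)1\|_{2,\tau}=\|P^n(a-\tau(a)1)\|_{2,\tau}
\]
therefore decrease pointwise to $0$ on $K$. By Dini's theorem they converge uniformly. As each $P^n(a)$ lies in the norm closed convex hull of the unitary conjugates of $a$, the lemma follows.
\end{proof}

\begin{lemma}\label{L:Indep}
Suppose that $K$ is compact. If $(x_n)$ is tracially central and $a\in A$, then $\tau(ax_n)-\tau(a)\tau(x_n)\to0$ uniformly for $\tau\in K$.
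\end{lemma}

\begin{proof}
Given $\eps>0$, take $b$ from Lemma \ref{L:Average}. For a unitary $u\in A$ we have $|\tau(uau^*x_n)-\tau(ax_n)|\leq\|a\|\,\|[x_n,u]\|_2$, so $\tau(bx_n)-\tau(ax_n)\to0$ uniformly. On the other hand $|\tau(bx_n)-\tau(a)\tau(x_n)|\leq\eps\|x_n\|$ for all $\tau\in K$.
\end{proof}

\begin{lemma}\label{L:Freeze}
Suppose that $K$ is compact. For a positive contraction $b\in C(K,A)$ and $\eps>0$, there is a positive contraction $y\in A$ such that $\|y-b(\tau)\|_{2,\tau}<\eps$ for all $\tau\in K$.
\end{lemma}

\begin{proof}
The pairs $(g,(y_n))$ with $\sup_{\tau\in K}\|y_n-g(\tau)\|_{2,\tau}\to0$ form a $C^*$-subalgebra $B$ of $C(K,A)\oplus\ell^\infty(A)$. The image of $B$ in $C(K,A)$ is a $C^*$-algebra. It contains the constant functions and, by Lemma \ref{L:Average}, the scalar functions $\tau\mapsto\tau(a)1$ for $a\in A$. These separate the points of $K$, so by the Stone--Weierstrass theorem the image contains $C(K)1$, and hence is all of $C(K,A)$. Now lift $b$ to a positive contraction $(b,(y_n))\in B$ and take $y=y_n$ for large $n$.
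\end{proof}

We come to the only use of dimension. The condition $\dim K\leq m$ means that every finite open cover of $K$ is refined by a finite open cover in which no point belongs to more than $m+1$ sets.

\begin{lemma}\label{L:Key}
Suppose that $A$ is simple, nuclear and nonelementary, and that $K$ is compact with $\dim K\leq m$. Put $\lambda=1/(2m+2)$. Then there is a tracially central sequence $(x_n)$ of self-adjoint contractions with
\begin{equation}\label{E:Variance}
\lim_{n\to\infty}\max_{\tau\in K}|\tau(x_n)|=0,\qquad
\liminf_{n\to\infty}\min_{\tau\in K}\tau(x_n^2)\geq\lambda^2.
\end{equation}
\end{lemma}

\begin{proof}
Fix $n$, and apply Lemma \ref{L:Local}(ii) at each point of $K$ with $k=2m+2$, $\F=\F_n$ and $\eps=\lambda/n$. Condition \eqref{E:Local} is open in $\tau$. So there are positive contractions $q_1,\dots,q_L$ and an open cover $V_1,\dots,V_L$ of $K$, with no point in more than $m+1$ of the sets, such that $q_l$ satisfies \eqref{E:Local} for all $\tau\in V_l$. Take a partition of unity $(f_l)$ subordinate to this cover and put
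\[
b(\tau)=\sum_{l=1}^Lf_l(\tau)q_l.
\]
This is a positive contraction in $C(K,A)$. By convexity, every $\tau\in K$ satisfies
\[
|\tau(b(\tau))-\lambda|<\eps,\qquad\|[b(\tau),a]\|_{2,\tau}<\eps\quad(a\in\F_n).
\]
At most $m+1$ of the numbers $f_l(\tau)$ are nonzero, so $\sum_lf_l(\tau)^2\geq1/(m+1)=2\lambda$ by the Cauchy--Schwarz inequality. Since $\tau(q_lq_{l'})\geq0$ for all $l,l'$,
\[
\tau\big(b(\tau)^2\big)\geq\sum_lf_l(\tau)^2\,\tau(q_l^2)\geq2\lambda(\lambda-\eps).
\]
Consequently
\[
\tau\big((b(\tau)-\lambda1)^2\big)\geq2\lambda(\lambda-\eps)-2\lambda(\lambda+\eps)+\lambda^2\geq\lambda^2-2\eps.
\]
Take $y$ from Lemma \ref{L:Freeze} and let $x_n=y-\lambda1$. This self-adjoint contraction satisfies $|\tau(x_n)|\leq2\eps$, $\tau(x_n^2)\geq\lambda^2-4\eps$ and $\|[x_n,a]\|_{2,\tau}\leq3\eps$ for all $\tau\in K$ and $a\in\F_n$.
\end{proof}

\section{Approximately central projections and patching}\label{Sect4}

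\noindent
The lower bound in \eqref{E:Variance} does not deteriorate as $x_n$ becomes more central. We can therefore use it again and again to push the spectral distribution of a positive contraction towards $\{0,1\}$.

\begin{proposition}\label{P:Proj}
Suppose that $K$ is compact, and that some tracially central sequence $(x_n)$ of self-adjoint contractions satisfies \eqref{E:Variance} with $0<\lambda\leq1$. Then for every continuous $f:K\to[0,1]$ there are positive contractions $(p_n)$, representing a projection in $A^\infty\cap A'$, such that $\tau(p_n)\to f(\tau)$ uniformly on $K$.
\end{proposition}

\begin{proof}
Call a tracially central sequence $e=(e_n)$ of positive contractions \emph{admissible} if $\tau(e_n)\to f(\tau)$ uniformly on $K$, and in that case put
\[
\delta(e)=\limsup_{n\to\infty}\max_{\tau\in K}\tau(e_n-e_n^2).
\]
Admissible sequences exist. Indeed, Lemma \ref{L:Freeze} gives positive contractions $e_n$ with $\|e_n-f(\tau)1\|_{2,\tau}<1/n$ on $K$, and then $\|[e_n,a]\|_2\leq2\|a\|/n$ for $a\in A$.

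Let $e$ be any admissible sequence and write $h_n=e_n-e_n^2$. Both $(x_n)$ and $(x_n^2)$ are tracially central. By Lemma \ref{L:Indep} we may replace $(x_n)$ by a subsequence, leaving $(e_n)$ as it is, so that $\|[x_n,e_n]\|_2<1/n$ and
\begin{equation}\label{E:Indep}
|\tau(ax_n^j)-\tau(a)\tau(x_n^j)|<1/n
\end{equation}
for all $\tau\in K$, $j\in\{1,2\}$ and $a\in\{h_n,e_nh_n,h_n^2\}$. Define a tracially central sequence $\tilde e$ by
\[
\tilde e_n=e_n+h_n^{1/2}x_nh_n^{1/2}.
\]
Its terms are positive contractions, because
\[
e_n^2=e_n-h_n\leq\tilde e_n\leq e_n+h_n=1-(1-e_n)^2.
\]
The sequences $(e_n)$ and $(x_n)$ commute modulo $J$, so modulo $J$ we have
\[
\tilde e_n\equiv e_n+h_nx_n,\qquad
\tilde e_n-\tilde e_n^2\equiv h_n+(1-2e_n)h_nx_n-h_n^2x_n^2.
\]
Apply $\tau\in K$ and use \eqref{E:Indep} and \eqref{E:Variance}. With error terms tending to zero uniformly on $K$, we find that $\tau(\tilde e_n)=\tau(e_n)+o(1)$ and
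\begin{align*}
\tau(\tilde e_n-\tilde e_n^2)&=\tau(h_n)-\tau(h_n^2)\tau(x_n^2)+o(1)\\
&\leq\tau(h_n)-\lambda^2\tau(h_n)^2+o(1).
\end{align*}
So $\tilde e$ is admissible. As $0\leq h_n\leq1/4$ and $t\mapsto t-\lambda^2t^2$ is increasing on $[0,1/4]$,
\[
\delta(\tilde e)\leq\delta(e)-\lambda^2\delta(e)^2.
\]
The infimum $\delta_0$ of $\delta$ over all admissible sequences thus satisfies $\delta_0\leq\delta_0-\lambda^2\delta_0^2$, and so $\delta_0=0$.

For each $r$, take an admissible sequence with $\delta<1/r$. A sufficiently late term $p_r$ of it satisfies
\[
\tau(p_r-p_r^2)<1/r,\qquad|\tau(p_r)-f(\tau)|<1/r,\qquad\|[p_r,a]\|_2<1/r
\]
for $\tau\in K$ and $a\in\F_r$. Since $\|p_r-p_r^2\|_{2,\tau}^2\leq\tau(p_r-p_r^2)$, the sequence $(p_r)$ is as required.
\end{proof}

With these projections, two families of approximate matrix units can be combined into one which, at every trace, is almost as good as the better of the two. This proves the main theorem.

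\begin{theorem}\label{T:Main}
Let $A$ be a simple separable unital nuclear nonelementary $C^*$-algebra, and suppose that $K=\partial_eT(A)$ is nonempty, compact and of finite covering dimension. Then for every $k\geq2$ there is a unital $^*$-homomorphism $M_k\to A^\infty\cap A'$, and hence a uniformly tracially large cpc order zero map $M_k\to A_\infty\cap A'$.
\end{theorem}

\begin{proof}
Fix $k$ and a finite set $\F\subset A$. Let $\D\subset C(K)$ be the uniform closure of the set of all defects $d_v$ relative to $\F$. We claim that
\begin{equation}\label{E:Convex}
fd+(1-f)d'\in\D
\end{equation}
whenever $d,d'\in\D$ and $f:K\to[0,1]$ is continuous. It suffices to treat $d=d_v$ and $d'=d_w$. By Lemma \ref{L:Key}, we can apply Proposition \ref{P:Proj} to $f$, obtaining $(p_n)$ and a projection $p\in A^\infty\cap A'$. Put
\[
z^{(n)}_{ij}=p_n^{1/2}v_{ij}p_n^{1/2}+(1-p_n)^{1/2}w_{ij}(1-p_n)^{1/2}.
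\]
These are contractions, being images of $(v_{ij},w_{ij})$ under unital completely positive maps $A\oplus A\to A$. The induced map $A\oplus A\to A^\infty$ is $(a,b)\mapsto pa+(1-p)b$, which is a unital $^*$-homomorphism sending $(a,a)$ to $a$. For each expression $Q$ in the definition of the defect, the sequence $Q(z^{(n)})^*Q(z^{(n)})$ therefore represents
\[
p\,Q(v)^*Q(v)+(1-p)\,Q(w)^*Q(w).
\]
Lemma \ref{L:Indep} now shows that $d_{z^{(n)}}\to fd_v+(1-f)d_w$ uniformly, proving \eqref{E:Convex}.

For $\eta>0$ and $f=\min\{1,(d'-d)_+/\eta\}$, the function in \eqref{E:Convex} is within $\eta$ of $\min\{d,d'\}$. Hence $\D$ is closed under finite pointwise minima. Given $\eps>0$, Lemma \ref{L:Local}(i) and compactness of $K$ provide finitely many defects whose minimum is everywhere less than $\eps$. Thus $0\in\D$.

For each $n$ we can therefore choose a family of contractions $v^{(n)}$ whose defect relative to $\F_n$ is less than $1/n$ on $K$. The sequences $(v^{(n)}_{ij})_n$ represent a unital system of matrix units in $A^\infty\cap A'$. Lemma \ref{L:Lift} supplies the order zero map.
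\end{proof}

\begin{corollary}\label{C:Main}
A $C^*$-algebra which satisfies the hypotheses of Theorem \ref{T:Main} and has strict comparison is $\Z$-stable.
\end{corollary}

\begin{proof}
Theorem \ref{T:Main} and Lemma \ref{L:Lift} provide the maps required in Theorem \ref{T:MS}.
\end{proof}

\begin{remark}
Lemma \ref{L:Key} uses simplicity and nuclearity only through Lemma \ref{L:Local}(ii), whose conclusion holds whenever $\pi_\tau(A)''$ is a II$_1$ factor with property $\Gamma$, by \cite{D}. Suppose that this is so for all $\tau\in K$, and that $K$ is compact and finite dimensional. Proposition \ref{P:Proj} with $f=1/2$, together with Lemma \ref{L:Indep}, gives $\tau(ap_n)\to\tau(a)/2$ for each $a\in A$, uniformly on $K$ and hence on $T(A)$. This is uniform property $\Gamma$ \cite[Proposition 2.3]{CETW}. So the same argument proves \cite[Theorem 1.1]{ES}, in its substantial direction, for separable unital $C^*$-algebras.
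\end{remark}

\end{document}
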